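# Formal rigidity of reversible parabolic diffeomorphisms of $(\mathbb C^2,0)$ and of flat exceptional hyperbolic CR-singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klimeš and Stolovitch classified reversible parabolic germs of $(\mathbb C^2,0)$ with a Morse first integral by a formal normal form together with a functional modulus. We show that, for germs of generic formal type with a multiplier of order at least three, the formal class leaves no room for continuous moduli. Generically it contains at most four holomorphic classes. We also prove that the normal form converges if and only if the normalizing transformation does. This settles, for these germs, the question of the convergence of the formal invariant $\hat\mu(h)$.

As a consequence, a generic holomorphically flat real analytic surface in $\mathbb C^2$ with an exceptional hyperbolic complex tangent is determined, among flat surfaces, by its formal class up to at most four possibilities.

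## 1. Introduction

A parabolic germ of diffeomorphism of $(\mathbb C,0)$ has a polynomial formal normal form. The theory of Birkhoff, Écalle and Voronin [Bi, Ec, Vo] shows that this normal form says little about the germ: each formal class contains an infinite-dimensional space of holomorphic classes, parametrized by the *horn maps*. The same picture was later found for resonant foliations [MR], for unfoldings of parabolic germs [MRR, Rib], and for surfaces with a curve of parabolic complex tangents [AG].

Klimeš and Stolovitch [KS] carried out this programme for reversible parabolic germs of $(\mathbb C^2,0)$ with a Morse first integral $h$. They obtained a formal normal form, which contains a series $\hat\mu(h)$, and a functional modulus, which extends the horn maps of the restriction to $\{h=0\}$. They left open whether, or when, $\hat\mu$ converges.

The purpose of this article is to show that in this setting the usual picture fails. *The series $\hat\mu$ generically diverges, and the formal class then determines the functional modulus up to two signs.*

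The main motivation is the classification of CR-singularities of real analytic surfaces in $\mathbb C^2$, surveyed in [GS2]. At elliptic complex tangents, formal equivalence implies holomorphic equivalence [MW, HY]. At hyperbolic ones it does not, even for flat surfaces [MW, Go, KS]. To our knowledge, no finiteness result was known for hyperbolic formal classes with divergent normalization. Divergent normal forms are known for CR-singularities in higher dimension [GS1] and for Hamiltonian systems [Kr]. Here the divergence is put to use as a source of information.

The mechanism is as follows. Each level set of $h$ is an annulus, and the dynamics on its core has a *complex rotation number*. This function of $h$ turns out to be determined by its Taylor series. Its singularities at resonances involve the product of the horn maps seen from the two ends of the annulus. The reversing involution exchanges the ends, so this product is a square.

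Several of the tools are classical. Complex rotation numbers are due to Arnold [Arn] and were developed in [Ris, BG]. Their quasianalyticity is close in spirit to [CMS]. Exponentially accurate averaging comes from [Ne], and the convergence of return maps to horn maps is the parabolic implosion of [La, Sh].

### 1.1. Notations

* $\lambda$ is a root of unity of order $p\ge3$, and $0<q<p$ satisfies $\lambda^q=e^{2\pi i/p}$. We fix $N=11p$.
* $\Lambda=\operatorname{diag}(\lambda,\lambda^{-1})$, $\ \sigma(\xi_1,\xi_2)=(\xi_2,\xi_1)$, $\ h=\xi_1\xi_2$, and $\mathbf E=\xi_1\partial_{\xi_1}-\xi_2\partial_{\xi_2}$. The level sets of $h$ are called *leaves*. The maximal ideal of $\mathbb C[[\xi]]$ is $\mathfrak m$.
* For a series $w$, we put $[w](\xi)=(\xi_1e^{w(\xi)},\xi_2e^{-w(\xi)})$. We write $[w]\equiv[\tilde w] \bmod I$ if $w-\tilde w\in I$. If $w(0)=0$, then $[w]$ commutes with $\sigma$ exactly when $w\circ\sigma=-w$.
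* $\mathcal R$ is the set of holomorphic germs $\phi(\xi)=\Lambda\xi+\dots$ with $h\circ\phi=h$ and $\sigma\phi\sigma=\phi^{-1}$. Any germ with multipliers $\lambda^{\pm1}$, reversed by a reflection and sharing a Morse first integral with it, can be brought to this form [KS, Lemma 2.1]. *Conjugacies are always required to commute with $\sigma$.*
* For $\phi\in\mathcal R$ we write $F=\phi^p=\exp\hat{\mathbf X}$, where $\hat{\mathbf X}=\hat f\,\mathbf E$ is the formal infinitesimal generator. The restriction of $F$ to a leaf is $F_h$, and the restriction of $\phi$ to the axis $\{\xi_2=0\}$ is $g$.
* The letters $c,C$ denote positive constants, which may change from line to line.

### 1.2. Recall: horn maps

Let $g(z)=\lambda z+\dots$ with $g^p(z)=z+bz^{p+1}+\dots$, $b\neq0$. After a polynomial change of coordinate,
$$g(z)=\lambda\exp\Big(\frac1p\,\frac{bz^{p+1}}{1+\mu bz^p}\,\partial_z\Big)(z)+O(z^{N+1}).$$
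In a branch of the coordinate $t=-\frac1{pbz^p}+\mu\log z$, the map $g^p$ becomes $A(t)=t+1+O(t^{-10})$. For $\operatorname{Im}t$ large, the upper horn map is
$$\lim_{j,l\to+\infty}A^{-j-l}(t+l)+j=t+\beta^+(e^{2\pi it}),\qquad \beta^+\in\zeta\,\mathbb C\{\zeta\}.\tag{1.1}$$
We denote by $\beta^-$ the function obtained in the same way from $g^{-1}$. It encodes the lower horn map. Other choices of coordinate only rescale the variable $\zeta$. By the Écalle–Malgrange–Voronin realization theorem [Ec, Vo], every pair $(\beta^+,\beta^-)$ occurs in every formal class.

### 1.3. Formal rigidity of reversible parabolic diffeomorphisms

For $\phi\in\mathcal R$ we have $\hat f=ah+O(|\xi|^3)$ and $g^p(z)=z+bz^{p+1}+\dots$. We say that $\phi$ is *of generic formal type* if $ab\ne0$. This is an open and dense condition on a finite jet.

In this case [KS, Theorem 1.4(b)] provides a formal conjugacy $\hat\Psi$, tangent to the identity, from $\phi$ to
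$$\Lambda\exp\big(\tfrac1p\hat{\mathbf X}_{\rm nf}\big),\qquad \hat{\mathbf X}_{\rm nf}=\frac{bP}{1+b\hat\mu(h)P}\,\mathbf E,\qquad P=\xi_1^p+\xi_2^p+P_0(h).\tag{1.2}$$
Here $P_0(h)=\frac ab h+\dots$ converges, $h\circ\hat\Psi$ is a convergent function of $h$, and $\hat\mu\in\mathbb C[[h]]$. We use only the existence of such a $\hat\Psi$.

**Theorem 1.1 (Convergence of the normal form).** *For $\phi$ of generic formal type, the following are equivalent:*

1. *the series $\hat\mu$ converges;*
2. *the normalizing transformation $\hat\Psi$ converges;*
3. *the infinitesimal generator $\hat{\mathbf X}$ converges.*

*In particular, $\hat\mu$ diverges whenever $g$ has a non-trivial horn map.*

**Theorem 1.2 (Absence of moduli).** *Let $\phi_v$, $v\in[0,1]$, be a continuous family of germs of generic formal type, holomorphic on a common polydisc. Let $\hat\Psi_v$ be formal conjugacies from $\phi_0$ to $\phi_v$, with coefficients continuous in $v$ and $\hat\Psi_0=\mathrm{id}$. Then every $\hat\Psi_v$ converges.*

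**Theorem 1.3 (Formal rigidity).** *Let $\phi$ be of generic formal type, and suppose that*
$$(\beta^+)'(0)\ne0,\qquad(\beta^-)'(0)\neq0.\tag{G}$$

1. *A formal conjugacy from $\phi$ to a germ of $\mathcal R$ converges as soon as its restriction to the axis $\{\xi_2=0\}$ converges.*
2. *Among any five formal conjugacies from $\phi$ to germs of $\mathcal R$, there are two, $\hat\Psi_1$ and $\hat\Psi_2$, such that $\hat\Psi_2\circ\hat\Psi_1^{-1}$ converges.*

*Hence the formal class of $\phi$ in $\mathcal R$ contains at most four holomorphic classes.*

### 1.4. Exceptional hyperbolic CR-singularities

Consider a real analytic germ
$$M:\ z_2=\gamma^{-1}z_1\bar z_1+z_1^2+\bar z_1^2+\dots,\qquad \tfrac12<\gamma<\infty.$$
Moser and Webster [MW] associate to it two holomorphic reflections $\tau_1,\tau_2$ of $(\mathbb C^2,0)$ and an antiholomorphic involution $\rho$, with $\tau_2=\rho\tau_1\rho$. Two surfaces are formally, respectively holomorphically, equivalent if and only if their triples are so conjugated. Every triple with the appropriate linear part comes from a surface.

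The multipliers of $\phi=\tau_1\tau_2$ satisfy $\lambda+\lambda^{-1}=\gamma^{-2}-2$. The surface is *exceptional* if $\lambda$ is a root of unity, whose order is then some $p\ge3$. It is *flat* if a biholomorphism maps it into $\{\operatorname{Im}z_2=0\}$. This is equivalent to the existence of a Morse first integral of $\tau_1,\tau_2$, which can be chosen real with respect to $\rho$ [KS, Proposition 4.4]. Thus a flat exceptional surface gives a germ of $\mathcal R$.

**Theorem 1.4.** *Let $M$ be flat, exceptional and of generic formal type.*

1. *If $M$ satisfies* (G), *the flat surfaces formally equivalent to $M$ form at most four biholomorphic classes.*
2. *If moreover $p$ is odd, there are at least two classes: $M$ is formally, but not holomorphically, equivalent to its complex conjugate $\overline M$.*
3. *Condition* (G) *is generic in the following sense. There is a family of flat surfaces $M_v$, $v\in\mathbb C$, with $M_0=M$, in which* (G) *holds outside a proper real analytic subset. Their involutions depend real analytically on $v$, and can be chosen to agree with those of $M$ to any given order.*

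**Remark 1.5.** We do not treat $p\le2$, the degenerate formal types, or surfaces that are flat only formally. We do not know whether the bound four is attained.

### 1.5. Organization of the paper

* Section 2 sets up an induction on the powers of $h$.
* Section 3 shows that a conjugacy which converges at each order in $h$ is convergent.
* Section 4 shows that the formal class determines the complex rotation number, and constructs the return maps.
* Section 5 recovers the horn maps from the resonances and proves Theorems 1.1–1.3.
* Section 6 proves Theorem 1.4.

## 2. Formal conjugacies

### 2.1. Conjugacies preserving the leaves

**Lemma 2.1.** *Let $\phi\in\mathcal R$ with $F\neq\mathrm{id}$. If $\hat\psi\circ\sigma=-\hat\psi$ and $[\hat\psi]$ commutes with $F$, then $\hat\psi=0$.*

*Proof.* The map $[\hat\psi]$ preserves $\hat f\mathbf E$, so $\hat f\circ[\hat\psi]=\hat f\,(1+\mathbf E.\hat\psi)$. Suppose $\hat\psi\ne0$. The quotient of the lowest homogeneous parts of $\hat\psi$ and $\hat f$ is then annihilated by $\mathbf E$, so it is a multiple of a power of $h$. But it is odd under $\sigma$, because $\hat f$ is even. ∎

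**Lemma 2.2.** *A formal conjugacy between germs of generic formal type is of the form $L\circ[\hat\psi]$. Here $L(\xi)=\sqrt{G(h)/h}\;\xi$ with $G$ holomorphic, and*
$$\hat\psi=\sum_{n\ge0}h^n\big(\psi_n(\xi_1)-\psi_n(\xi_2)\big),\qquad\psi_n\in z\,\mathbb C[[z]].\tag{2.1}$$
*If the two germs coincide, then $G(h)=h$.*

*Proof.* The linear part of a conjugacy $\hat\Psi$ commutes with $\Lambda$ and $\sigma$, so it is scalar. The series $h\circ\hat\Psi$ is annihilated by $\mathbf E$, so it equals $G(h)$ for a formal series $G$. It remains to show that $G$ converges.

The curve of fixed points of $F$ has a smooth branch tangent to the $\xi_1$-axis. Along it, let $e^\ell$ be the eigenvalue of $DF$ in the direction of the leaves. The normal form (1.2) shows that both $h$ and $\ell$ vanish to order exactly $p$ on this branch. Both are invariant under $\phi$, which acts on the branch with order $p$. Hence $\ell=\ell(h)$ is convergent and invertible. For the second germ we have $\tilde\ell\circ G=\ell$, which proves the claims. ∎

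The map $L$ preserves $\mathcal R$, so from now on conjugacies have the form $[\hat\psi]$.

### 2.2. Prepared pairs

A *model* is a germ $\phi_{\rm mod}=\Lambda\exp(\frac1p\mathbf X)$ of the form (1.2), with a convergent series $\mu$ in place of $\hat\mu$. By truncating $\hat\mu$ and the normalizing transformation, we may assume that $\phi\equiv\phi_{\rm mod}\bmod\mathfrak m^N$.

We call $(\phi,\tilde\phi)$ *$n$-prepared* if, in addition, the conjugacy from $\phi$ to $\tilde\phi$ satisfies $\hat\psi\in h^n\mathfrak m^N$.

The series $\psi_0,\dots,\psi_{n-1}$ converge exactly when $\hat\psi$ is congruent modulo $h^n$ to a convergent series. In that case a holomorphic conjugation of $\tilde\phi$ makes the pair $n$-prepared. It leaves $\phi$ unchanged and does not affect the convergence of $\psi_n$.

Every $\phi=[w]\in\mathcal R$ can be written as $[S/2]\circ[-S/2]^{-1}$, with $S=w\circ[w/2]^{-1}$. Reversibility is equivalent to $S\circ\sigma=S$. For an $n$-prepared pair, $\tilde S-S\in h^n\mathfrak m^N$. Hence
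$$S_s=S+s\,h^{-n}(\tilde S-S),\qquad |s|<2,$$
defines a holomorphic family $\phi_s\in\mathcal R$, congruent to the model modulo $\mathfrak m^N$. We have $\phi_0=\phi$, and *on each leaf, $\tilde\phi$ coincides with $\phi_s$ for $s=h^n$.*

Let $g_s$ be the restriction of $\phi_s$ to the axis, and let $\beta_s^\pm$ be its horn functions, all computed in the same coordinate $t$. A dot denotes $\partial_s$ at $s=0$.

**Lemma 2.3.** *Suppose that $n=0$ and $\beta_1^\pm=\beta_0^\pm$, or that $n\ge1$ and $\dot\beta^\pm=0$. Then $\psi_n$ converges.*

*Proof.* On each attracting or repelling petal, the limit $\Psi_s=\lim_{j\to\pm\infty}g_s^{-pj}\circ g_0^{pj}$ exists. It is holomorphic in $s$ and equals $z+O(z^{p+2})$. Together these maps conjugate $g_0$ to $g_s$. Two neighbouring ones agree on their overlap exactly when the corresponding horn maps of $g_0$ and $g_s$ agree. Moreover, $g_0$ permutes transitively the $p$ upper overlaps, and also the $p$ lower ones.

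If $n=0$, the maps $\Psi_1$ therefore glue to a holomorphic conjugacy. It equals $ze^{\psi_0(z)}$, since a formal series $z+O(z^{p+2})$ commuting with $g_0^p$ is the identity.

If $n\ge1$, the functions $\dot\Psi$ glue to a holomorphic solution $u=O(z^{p+2})$ of
$$u\circ g_0-g_0'\,u=\dot g.$$
The terms of order $h^n$ in the conjugacy equation show that $z\psi_n(z)$ solves the same equation. Non-zero formal solutions of the homogeneous equation have order $p+1$. Hence $z\psi_n=u$. ∎

## 3. Convergence of transversely formal conjugacies

The following result does not need the genericity of the formal type.

**Theorem 3.1.** *Let $\phi,\tilde\phi\in\mathcal R$ be conjugated by $[\hat\psi]$ as in* (2.1), *and suppose that $g^p\ne\mathrm{id}$. If every $\psi_n$ converges, each on its own disc, then $\hat\psi$ converges.*

*Proof.* We may assume that $\psi_0=0$, so that $F_0=\tilde F_0=g^p$. Use $z=\xi_1$ as the coordinate on the leaves, and put $\hat\psi_+=\sum_{n\geq1} h^n\psi_n(z)$. The conjugacy is
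$$\hat\Psi_h(z)=z\exp\big(\hat\psi_+(z,h)-\hat\psi_+(h/z,h)\big).$$
This is a formal series in $h$, each of whose coefficients is holomorphic on some punctured disc. For every $l\in\mathbb Z$,
$$\hat\Psi_h=\tilde F_h^{-l}\circ\hat\Psi_h\circ F_h^{\,l}.\tag{3.1}$$

*A common disc.* By the Leau–Fatou theorem, a small punctured disc $0<|z|\le r$ is covered by finitely many narrow open sectors $V_j$ with the following property. On each $V_j$, the forward or the backward iterates of $F_0$ remain small and tend uniformly to $0$.

For $|l|$ large, the right side of (3.1) continues any given coefficient of $\hat\Psi_h$ to $V_j$. The continuations agree on the overlaps, which are connected and reach the origin. So all the $\psi_n$ belong to the Hardy space $\mathcal H$ of functions on $|z|<r$ vanishing at $0$.

*A Fredholm equation.* Divide the circle $|z|=r$ into arcs $I_j\Subset V_j$. Choose integers $l_j$ with $F_0^{l_j}(V_j)\subset\{|z|<r/4\}$. For $(\psi,h)$ near $0$ in $\mathcal H\times\mathbb C$, put
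$$\Psi_{\psi,h}(z)=z\exp\big(\psi(z)-\psi(h/z)\big).$$
Let $\mathcal T(\psi,h)$ be the orthogonal projection onto $\mathcal H$ of the $L^2$ function equal on $I_j$ to
$$\log\Big(z^{-1}\,\tilde F_h^{-l_j}\circ\Psi_{\psi,h}\circ F_h^{\,l_j}(z)\Big).$$
The map $\mathcal T$ is holomorphic and vanishes at $0$. It involves only the values of $\psi$ on $|z|\le r/2$, so $D_\psi\mathcal T(0,0)$ is compact. By (3.1), the series $\hat\psi_+$ is a formal solution of $\psi=\mathcal T(\psi,h)$.

Apply the implicit function theorem to the projection of this equation onto the range of the Fredholm operator $\mathrm{id}-D_\psi\mathcal T(0,0)$. We obtain a holomorphic germ $\mathcal S:(\mathbb C^d\times\mathbb C,0)\to(\mathcal H,0)$ such that
$$\hat\psi_+=\mathcal S(\hat u(h),h),\qquad \hat u\in h\,\mathbb C[[h]]^d.$$

*Approximation.* Put $\Psi=\Psi_{\mathcal S(u,h),h}$. The Laurent coefficients of $\Psi\circ F_h-\tilde F_h\circ\Psi$ on the circle $|z|=r/4$ are holomorphic functions of $(u,h)$ on a common neighbourhood of $0$. They vanish along $u=\hat u(h)$, and their germs generate a finitely generated ideal.

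By Artin's theorem [Art], a finite analytic system with a formal solution through the origin has a convergent one. We obtain a holomorphic $\psi_+(z,h)$ such that $[\psi_+(\xi_1,h)-\psi_+(\xi_2,h)]$ conjugates $F$ to $\tilde F$. By Lemma 2.1 this map equals $[\hat\psi]$. ∎

## 4. Complex rotation numbers and return maps

### 4.1. Complex rotation numbers

**Lemma 4.1.** *Let $R$ be holomorphic on $|\operatorname{Im}\tau|<2$ and commute with $\tau\mapsto\tau+1$. Suppose that*
$$|R(\tau)-\tau-\delta|\le\epsilon\le c\,|\operatorname{Im}\delta|,\qquad |\delta|\le4,\quad 0<|\operatorname{Im}\delta|\le\tfrac14,$$
*where $c$ is a small absolute constant. Then there are a holomorphic function $U$ on $|\operatorname{Im}\tau|<1$ and a number $\operatorname{rot}R$ such that*
$$U(\tau+1)=U(\tau)+1,\qquad U\circ R=U+\operatorname{rot}R.$$
*The number $\operatorname{rot}R$ is determined by these relations near the closed annulus between $\mathbb R/\mathbb Z$ and its image. It depends holomorphically on parameters, and $|\operatorname{rot}R-\delta|\le C\epsilon$.*

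*Proof.* Glue the two boundaries of the annulus by $R$. Write $R(\tau)=\tau+\delta+w(\tau)$. The map
$$x+v\delta\mapsto x+v\delta+v\,w(x),\qquad x\in\mathbb R,\ \ 0\le v\le1,$$
sends $\mathbb C/(\mathbb Z+\delta\mathbb Z)$ quasiconformally onto the resulting torus. Its Beltrami coefficient is $O(\epsilon/|\operatorname{Im}\delta|)$ and is holomorphic in $w$.

So the modulus $\operatorname{rot}R$ of the torus is at hyperbolic distance $O(\epsilon/|\operatorname{Im}\delta|)$ from $\delta$. It is holomorphic in parameters by [AB]. The uniformizing coordinate $U$ extends to the band by iteration. For uniqueness, any $U$ satisfying the relations defines a holomorphic form $dU$ on the torus, with periods $1$ and $\operatorname{rot}R$. ∎

By the uniqueness statement, $\operatorname{rot}$ is also well defined for maps that are conjugate to such an $R$ by a change of coordinate close to the identity and commuting with $\tau\mapsto\tau+1$. It is invariant under these changes.

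### 4.2. Dynamics of the model vector field

Put $x=\log\xi_1$ and $y=\xi_1^p$. On a leaf,
$$yP=(y-y_1)(y-y_2),\qquad y_1\sim-ah/b,\qquad y_2=h^p/y_1.$$
With $\kappa=pb(y_1-y_2)$, the time of the flow of $\mathbf X$ is
$$t=\theta+\mu(h)\,x,\qquad\text{where}\quad e^{\kappa\theta}=\frac{y-y_1}{y-y_2}.$$
As $h\to0$, this tends to the coordinate $t$ of §1.2. In the region $|y_2|\ll|y|\ll|y_1|$, the map $\phi_{\rm mod}^{\,q}$ acts as the translation of $t$ by
$$\nu(h)=-\frac{2\pi i}{\kappa}+\frac{2\pi i\mu(h)+q}{p}=\frac{2\pi i}{pah}+O(1).$$
Thus $1/\nu$ is a coordinate at $h=0$. We consider the leaves with
$$\nu(h)=m+\delta,\qquad m\in\mathbb N\ \text{large},\quad|\delta|<3.$$
Put $Y=\frac{p-2}{4\pi}\,m\log m$ and $d(t)=\min(|t|,m)$.

**Lemma 4.2.** *Given $C_0$, there is $Y_0$ such that, for large $m$, the trajectory $t\mapsto\xi(t)$ is holomorphic on*
$$\mathcal B=\big\{|\operatorname{Re}t|<C_0m,\ m<\operatorname{Im}t<\tfrac32Y\big\}\cup\big\{|\operatorname{Re}t|<\tfrac23m,\ Y_0-\tfrac1{100}|\operatorname{Re}t|<\operatorname{Im}t\le m\big\}.$$
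*On $\mathcal B$ it satisfies $|\xi(t)|^p\le C/d(t)$ and $|dx/dt|\asymp1/d(t)$. Moreover, $\xi(t_*)\in\operatorname{Fix}\sigma$ at a point $t_*=iY+O(m)$. This point is holomorphic in $\delta$, with derivative $O(\log m)$.*

*Proof.* We have $y=(y_1-y_2e^{\kappa\theta})/(1-e^{\kappa\theta})$. On the strip $-1\le\operatorname{Re}\kappa\theta\le\frac45\log|y_1/y_2|$ this gives
$$y\sim\frac{y_1}{1-e^{\kappa\theta}},\qquad \frac{dx}{d\theta}=bP\sim\frac{by_1}{e^{-\kappa\theta}-1}.$$
Remove from the strip the downward vertical slits issuing from the points of $\frac{2\pi i}\kappa\mathbb Z$. Choose the branch of $x(\theta)$ which tends to the branch used in (1.1).

For $t\in\mathcal B$, the disc $|\theta-t|\le d(t)/10$ lies in the slit strip. On this disc the formulas give
$$|\xi|^p\le C/d,\qquad |dx/d\theta|\asymp1/d,\qquad|x|\le C\log d.$$
If $Y_0$ is large, then $\theta\mapsto t-\mu x(\theta)$ is a contraction of the disc. Its fixed point defines $\xi(t)$.

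Finally, $\xi_1=\xi_2=\sqrt h$ corresponds to $e^{\kappa\theta}=-y_1h^{-p/2}$, with $\operatorname{Im}\kappa\theta$ bounded. This gives $t_*$. ∎

We fix $C_0$ large compared with $|\operatorname{Re}t_*|/m$, and write $\iota(t)=2t_*-t$. Since $\xi(\iota t)=\sigma\xi(t)$, the trajectory extends to $\iota(\mathcal B)$.

### 4.3. The formal class determines the rotation number

On the core of a leaf we use the coordinate $\tau=\frac1{2\pi i}\log(\xi_1/\sqrt h)$. Suppose that $f_*=ah(1+o(1))$ on $|\operatorname{Im}\tau|\le4$. Then a change of coordinate close to the identity turns the time-one map of $f_*\mathbf E$ into the translation by
$$\alpha(f_*)=\Big(\int_0^1\frac{2\pi i\,d\tau}{f_*}\Big)^{-1}.\tag{4.1}$$
For the model, $\alpha=1/(p\nu-q)$. If $\phi\equiv\phi_{\rm mod}\bmod\mathfrak m^N$, then $F_h$ differs from the model by $O(|h|^{N/2})$. Hence $\operatorname{rot}F_h$ is defined and holomorphic on
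$$\Omega=\{\,|\nu|>C,\ \operatorname{Im}\nu>1/(2|\nu|)\,\}.$$

Expanding in powers of $\sqrt h$, formula (4.1) also defines a series $\alpha(\hat f)\in h\,\mathbb C[[h]]$. It is invariant under the conjugacies $[\hat\psi]$, because they change the integrand by an exact form.

**Proposition 4.3.** *For a prepared pair, $\operatorname{rot}F_h=\operatorname{rot}\tilde F_h$ on $\Omega$.*

*Proof.* We first recall the Gevrey estimate of [BL]. Write $F=[f]$ and $\Theta w=w\circ F-w$. Then
$$\hat f=\sum_{j\ge1}\frac{(-1)^{j-1}}j\,\Theta^{j-1}f,\qquad \Theta^{j-1}f\in\mathfrak m^{2j}.$$
The first $l$ iterates of the ball $|\xi|\le c/\sqrt l$ stay in the ball of twice that radius. So $|\Theta^{j-1}f|\le2^j$ on the smaller ball for $j\le l$. By Cauchy's inequality, the homogeneous part of degree $l$ of $\hat f$ is bounded by $(C\sqrt l\,|\xi|)^l$.

Let $f_J$ be the truncation of $\hat f$ at degree $2J$. On $|\xi|\le c/\sqrt J$, it differs from the coefficient of $\mathbf X$ by $O(|\xi|^N)$, uniformly in $J$. On this ball, $\exp(f_J\mathbf E)$ and $F$ have a bounded difference vanishing to order $2J$. By the Schwarz lemma, they are $O(e^{-2J})$-close on a proportionally smaller ball.

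Similarly, $\alpha(f_J)-\alpha(\tilde f_J)$ is holomorphic and bounded on $|h|\le c/J$. It vanishes to order $J$, because the formal series agree. So it is $O(e^{-J})$ on a proportionally smaller disc.

Take $J=\lfloor c/|h|\rfloor$. On $\Omega$ we have $|\operatorname{Im}\alpha(f_J)|\ge c|h|^3$, so Lemma 4.1 applies. It gives
$$|\operatorname{rot}F_h-\operatorname{rot}\tilde F_h|\le Ce^{-c|\nu|}\quad\text{uniformly on }\Omega.$$
The domain $\Omega$ is connected and contains a half-plane. A bounded holomorphic function on a half-plane which decays exponentially up to the boundary is zero. ∎

### 4.4. The return map

**Proposition 4.4.** *Let $\phi_s$ be as in §2.2. There is $Y_1$ such that, for large $m$, there are maps $R=R_{m,\delta,s}$ on the band*
$$Y_1<\operatorname{Im}t<2\operatorname{Im}t_*-Y_1.$$
*They are holomorphic in $(t,\delta,s)$, depend only on the model and on the restriction of $\phi_s$ to the leaf, and have the following properties.*

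1. *$R$ commutes with $t\mapsto t+1$, and $\iota R\iota=R^{-1}$. The function $R(t)-t-\delta$ is bounded by $1/10$. It is $O(m^{-8})$ at bounded distance from $t_*$, and it vanishes for the model.*
2. *As $m\to\infty$, we have $R(t)\to t+\delta+\beta_s^+(e^{2\pi i(t+\delta)})$, locally uniformly in $(t,\delta,s)$.*
3. *For $1/m\le\operatorname{Im}\delta\le1/8$, the rotation number of $R$, taken in the coordinate $t-t_*$, is*
$$\operatorname{rot}R=\frac1{p\operatorname{rot}(\phi_s^p)_h}+\frac qp-m.$$

*Proof.* By Lemma 4.2, the map $\phi_s^p$ lifts on $\mathcal B$ to
$$A(t)=t+1+\Delta(t),\qquad \Delta=O(d^{1-N/p})=O(d^{-10}).$$
Where $d(t)\asymp d(t+\nu)\asymp m$, the map $\phi_s^q$ lifts to $B(t)=t+\nu+O(m^{-10})$. The two lifts commute and are reversed by $\iota$.

*A symmetric Fatou coordinate.* Let $\Sigma$ be a parallelogram centred at $t_*$, with horizontal sides of length $40$. For $\delta=0$, let its axis pass through $-m/2$, and let its lower side be at height $-\sqrt m$. For other $\delta$, translate it together with $t_*$. Its axis makes an angle $O(1/\log m)$ with the vertical. Near $\Sigma$ we have $\Delta=O(m^{-10})$.

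Take a smooth function $\chi$, constant along lines parallel to the axis, which passes from $0$ to $1$ across a strip of width one around the axis. For $w$ bounded and holomorphic on $\Sigma$, put
$$\mathcal Lw(t)=\sum_{j\ge1}(\chi w)(t-j)-\sum_{j\ge0}\big((1-\chi)w\big)(t+j)-\iint_\Sigma\cot\pi(t-t')\,(w\,\bar\partial\chi)(t')\,d\mathrm{Area}(t').$$
The sums are finite. Together they solve the equation $u(t+1)-u(t)=w(t)$, and their $\bar\partial$-derivative is $\sum_{j\in\mathbb Z}(w\bar\partial\chi)(t+j)$. The integral is periodic and has the same $\bar\partial$-derivative. So $\mathcal Lw$ is a holomorphic solution, and $\|\mathcal L\|=O(m^2)$.

The equation $u=\mathcal L\big(\Delta\circ(\mathrm{id}+u)\big)$ is solved by contraction. The inverse $\Phi$ of $\mathrm{id}+u$ satisfies
$$\Phi\circ A=\Phi+1,\qquad\Phi=\mathrm{id}+O(m^{-8}).$$
Replacing $\Phi$ by $\frac12(\Phi+\iota\Phi\iota)$, we make it commute with $\iota$.

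*Definition of $R$.* For $t$ near the axis of $\Sigma$ with $Y_1<\operatorname{Im}t<\frac54Y$, put
$$R=\Phi\circ A^{-m}\circ B\circ\Phi^{-1}.$$
The orbit involved stays in $\mathcal B$. It deviates from an orbit of the translation by at most $\sum Cd^{-10}=O(Y_1^{-9})+O(m^{-9})$, and by $O(m^{-9})$ if $\operatorname{Im}t>m$.

The map $R$ commutes with $t\mapsto t+1$, so it extends to a horizontal band. Near $t_*$ it is reversed by $\iota$, and this relation extends it to the upper half of the band. After enlarging $Y_1$, we obtain (1).

*The limit.* For bounded $t$, choose an integer $j=m/2+o(m)$ with $t-j$ near the axis of $\Sigma$. Then
$$R(t)=A^{-m}(t+\delta+m-j)+j+o(1).$$
As $h\to0$, the map $A$ converges locally uniformly to the lift of $g_s^p$. The tails of the sum $\sum d^{-10}$ are uniformly small. So (2) follows from (1.1).

*The rotation number.* Let $U$ be the function of Lemma 4.1 for $(\phi_s^p)_h$, and let $\varrho$ be the rotation number. The function $U\circ B-U$ descends to the torus, so it is constant. In the coordinate $\tau$, the map $B^p$ is $A^q$ followed by the translation by $1$. So the constant is $(q\varrho+1)/p$. The function $(U/\varrho)\circ\Phi^{-1}$ then satisfies the relations of Lemma 4.1 for $R$, with the number stated in (3). ∎

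## 5. Resonances and the proof of rigidity

Let $(\phi,\tilde\phi)$ be $n$-prepared, and write $\beta_s=\beta_s^+$. Everything below also applies to $\beta_s^-$, after the germs are replaced by their inverses.

The return maps of the two germs are $R=R_{m,\delta,0}$ and $\tilde R=R_{m,\delta,h^n}$. By Propositions 4.3 and 4.4,
$$\operatorname{rot}R=\operatorname{rot}\tilde R\qquad\text{for }1/m\le\operatorname{Im}\delta\le1/8.\tag{5.1}$$

### 5.1. Resonant coefficients

Fix $k\ge1$, and put $\omega_*=(k-1)/k$ and $\zeta=e^{2\pi it}$. Consider a map $t\mapsto t+\omega+\varphi(\zeta)$ with $\varphi(0)=0$. Its *resonant coefficient* is $1/k$ times the coefficient of $\zeta^k$ in its $k$-th iterate.

For $\beta=\sum\beta^{(l)}\zeta^l$, let $r_k(\beta)$ be the resonant coefficient of $t\mapsto t+\omega_*+\beta(e^{2\pi i\omega_*}\zeta)$. Then
$$r_k(\beta)=\beta^{(k)}+\big(\text{terms of degree}\ge2\text{ in }\beta^{(1)},\dots,\beta^{(k-1)}\big).\tag{5.2}$$

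**Proposition 5.1.** *There are sequences $h_m\to0$ and $r_{k,m}\to r_k(\beta_0)$, depending only on $\phi$ and the model, with the following properties.*

1. *If $n=0$, then $r_k(\beta_1)^2=r_k(\beta_0)^2$.*
2. *If $n\ge1$, the number $\dot r_k=\partial_sr_k(\beta_s)|_{s=0}$ is zero, or else $r_{k,m}h_m^{-n}$ converges to $-\dot r_k/2$.*

*If $\phi$ is the model, then $r_{k,m}=0$.*

*Proof.* Put $\varepsilon=e^{2\pi it_*}$. The Fourier expansion on the band gives
$$R_{m,\delta,s}(t)=t+\omega+\varphi_+(\zeta)+\varphi_-(\varepsilon^2/\zeta).$$
Here $\omega=\delta+O(m^{-8})$, and the functions $\varphi_\pm$ vanish at $0$ and are uniformly bounded on a fixed disc.

Let $\delta_m$ be the parameter at which $\omega=\omega_*$ for $s=0$. Let $h_m$ be the corresponding value of $h$, and put $\eta=|\varepsilon(\delta_m)|$. Then $\eta$ decreases faster than any power of $m$. Also $|\varepsilon|\asymp\eta$ for $|\delta-\delta_m|\le2/\log m$.

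Let $r_{k,m}(s)$ be the resonant coefficient of $t+\omega+\varphi_+$ at $\delta=\delta_m$, and put $r_{k,m}=r_{k,m}(0)$. By Proposition 4.4(2), the holomorphic functions $r_{k,m}(s)$ converge locally uniformly to $r_k(\beta_s)$. We shall prove that
$$r_{k,m}(h_m^n)^2-r_{k,m}(0)^2=O(\eta^c).\tag{5.3}$$
Assertion (1) follows at once. If $n\ge1$, the left side of (5.3) equals
$$h_m^n\,(\dot r_k+o(1))\,\big(2r_{k,m}+h_m^n(\dot r_k+o(1))\big),$$
which gives (2).

*Step 1: normal form near the resonance.* Treat $\zeta$ and $\varepsilon^2/\zeta$ as two independent variables, and remove the non-resonant terms of degree at most $k$. The denominators $e^{2\pi il\omega}-1$, $0<|l|<k$, are bounded away from zero near $\omega_*$.

In the coordinate $\tau=t-t_*$, on any fixed band, $R$ is thus conjugate to
$$\tau\mapsto\tau+\omega_1+\varepsilon^k\big(r_+e^{2\pi ik\tau}+r_-e^{-2\pi ik\tau}\big)+O(\eta^{k+1}).\tag{5.4}$$
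The conjugacy is $O(\eta)$-close to the identity. The coefficients are bounded and holomorphic in $\delta$, and $\omega_1=\omega+O(\eta^2)$.

Where $\omega=\omega_*$, the number $r_+$ is the resonant coefficient of $R_+=t+\omega+\varphi_+$. At that parameter we also have
$$r_-=r_++O(\eta^2).\tag{5.5}$$
Indeed, $R=R_++O(\eta^2)$ near the lower edge of the band. By reversibility, $R=\iota R_+^{-1}\iota+O(\eta^2)$ near the upper edge. The $k$-th iterate of $R_+^{-1}$ is $t-k\omega_*-kr_+\zeta^k+\dots$. Conjugating it by $\iota$ gives $t+k\omega_*+kr_+(\varepsilon^2/\zeta)^k+\dots$, which proves (5.5).

The same holds for $\tilde R$, whose coefficients we mark with a tilde.

*Step 2: comparison of the parameters.* Use $\omega_1$ as the coordinate on the disc $D=\{|\omega_1-\omega_*|<1/\log m\}$. By Lemma 4.1, $\operatorname{rot}R=\omega_1+O(\eta^k)$ whenever $\operatorname{Im}\omega_1\ge C\eta^k$. The analogous statement holds for $\tilde R$.

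Wherever both rotation numbers are defined and equal, we therefore have $\tilde\omega_1-\omega_1=O(\eta^k)$. Starting from (5.1) and continuing analytically, both the equality and this bound hold throughout $D\cap\{\operatorname{Im}\omega_1>C'\eta^k\}$. Here $C'$ is chosen so large that the bound keeps $\operatorname{Im}\tilde\omega_1$ above $C\eta^k$.

By the two-constants theorem, $\tilde\omega_1-\omega_1$ is $O(\eta^c)$ on the disc of half the radius. Its derivative satisfies the same estimate near the centre, with a smaller $c$. Thus, for bounded $w$,
$$\omega_1=\omega_*+\eta^kw\quad\Longrightarrow\quad\tilde\omega_1=\omega_*+\eta^k\big(w+w_0+O(\eta^c)\big),$$
where $w_0$ is bounded and independent of $w$.

*Step 3: comparison of the rotation numbers.* Put
$$r=(\varepsilon(\delta_m)/\eta)^k\,r_{k,m}(0),\qquad \tilde r=(\varepsilon(\delta_m)/\eta)^k\,r_{k,m}(h_m^n).$$
The parameters now under consideration, and the one where $\tilde\omega=\omega_*$, are within $O(\eta^c)$ of $\delta_m$. By (5.5), the map (5.4) is therefore $O(\eta^{k+c})$-close to the translation by $\omega_*$ composed with the time-$\eta^k$ map of
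$$(w+2r\cos2\pi k\tau)\,\partial_\tau.$$

Let $w$ lie in the disc $D_0=\{|w-iL_0|<1\}$, with $L_0$ a large constant. This vector field is then conjugate to $\sqrt{w^2-4r^2}\,\partial_\tau$, by a map close to the identity which commutes with the translation by $1/k$. Lemma 4.1 gives
$$\operatorname{rot}R=\omega_*+\eta^k\big(\sqrt{w^2-4r^2}+O(\eta^c)\big).$$
The same formula holds for $\tilde R$, with $w+w_0$ and $\tilde r$ in place of $w$ and $r$. Hence
$$w^2-4r^2=(w+w_0)^2-4\tilde r^2+O(\eta^c)\quad\text{on }D_0.$$
It follows that $w_0=O(\eta^c)$ and $\tilde r^2-r^2=O(\eta^c)$, which is (5.3). ∎

### 5.2. Multipliers

Proposition 5.1 allows a sign change for each $k$. We now show that, under (G), only one global sign remains.

**Proposition 5.2.** *Suppose that $\beta_0'(0)\ne0$. If $n=0$, then $\beta_1(\zeta)=\beta_0(\pm\zeta)$. If $n\ge1$, then $\dot\beta=0$.*

*Proof.* Take $k=1$, so that $\omega_*=0$ and $r_1(\beta)=\beta'(0)$. By Proposition 5.1,
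$$\beta_1'(0)=\pm\beta_0'(0)\ \text{ if }n=0,\qquad \dot\beta'(0)=0\ \text{ if }n\ge1.\tag{5.6}$$
Below, $s$ is close to $0$, or equal to $1$ if $n=0$. In either case $\beta_s'(0)\neq0$.

*Step 1: the fixed points.* Choose a large constant $Y_2$, and then let $\delta$ range over a small fixed disc. Apply the argument principle on the line $\operatorname{Im}t=Y_2$ and on its mirror image. It shows that $R_{m,\delta,s}$ has exactly two fixed points modulo $\mathbb Z$ between these lines, counted with multiplicity.

By reversibility, their multipliers are $e^{\pm\ell}$ with $\ell$ small. The function $Q_{m,s}(\delta)=\ell^2$ is holomorphic. By Proposition 4.4(2),
$$Q_{m,s}(\delta)\longrightarrow Q_s(\delta):=\log^2\big(1+2\pi i\,\zeta\beta_s'(\zeta)\big)\Big|_{\beta_s(\zeta)=-\delta}.$$
The convergence is uniform on circles around $\delta=0$, hence on the discs they bound.

We claim that, along a subsequence of $m$, each Taylor coefficient at $\delta_m$ of $Q_{m,h^n}-Q_{m,0}$ decreases faster than any power of $m$.

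*Step 2: proof of the claim.* We use the variable $w$ of the preceding proof. Along a subsequence, $r$ tends to some $r_\infty\ne0$, and on any fixed band and fixed disc in $w$,
$$R=\tau+\eta\,(w+2r_\infty\cos2\pi\tau+o(1)),\qquad\tilde R=\tau+\eta\,(w\pm2r_\infty\cos2\pi\tau+o(1)).$$

Fix $J$. Truncating the formal logarithm gives a periodic holomorphic function $Z=\eta(w+2r_\infty\cos2\pi\tau+o(1))$, holomorphic in $w$, with
$$R=\exp(Z\partial_\tau)+O(\eta^{J+1}).$$
Put $I(w)=\eta\int_0^1d\tau/Z$ for $w\in D_0$, and define $\tilde I$ in the same way. The equality of the rotation numbers and Lemma 4.1 give $I-\tilde I=O(\eta^J)$ on $D_0$.

Move the contour to a line $\operatorname{Im}\tau=H$, with $H$ a large constant. Then
$$I=\eta\int_{iH}^{iH+1}\frac{d\tau}Z+\frac{2\pi i\,\eta}{Z'(\tau_+)},$$
where $\tau_+$ is one of the two zeros $\tau_\pm$ of $Z$. The first term is holomorphic on a large disc in the $w$-plane.

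Continue $I$ along a fixed loop based in $D_0$, which winds once around $2r_\infty$ and not around $-2r_\infty$. Along this loop the zeros remain simple, and they are exchanged. We have $Z'(\tau_\pm)=\pm\ell+O(\eta^{J+1})$, where $\ell\asymp\eta$. So $I$ changes by $-4\pi i\eta/\ell+O(\eta^J)$. The same loop works for $\tilde I$.

The continued functions are uniformly bounded on a fixed chain of discs. By the two-constants theorem, the continuation of $I-\tilde I$ is $O(\eta^{cJ})$, where $c$ does not depend on $J$. Hence $\eta/\ell-\eta/\tilde\ell=O(\eta^{cJ})$ on a fixed disc.

A second application of the two-constants theorem gives $Q_{m,h^n}-Q_{m,0}=O(\eta^{cJ})$ for $|w|\le1$, with a smaller $c$. The $l$-th Taylor coefficient in $\delta$ is therefore $O(\eta^{cJ-l})$. Since $J$ is arbitrary, the claim follows.

*Step 3: conclusion.* If $n=0$, the claim gives $Q_1=Q_0$. If $n\ge1$, then $h_m^{-n}(Q_{m,h^n}-Q_{m,0})$ converges uniformly to $\dot Q$, so $\dot Q=0$.

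The function $Q_s$ determines $\zeta\beta_s'(\zeta)$ as a function of $\beta_s$, the square root being fixed by $\zeta\beta_s'=\beta_s+O(\beta_s^2)$. That is, $Q_s$ determines the image of the vector field $\zeta\partial_\zeta$ under $\beta_s$.

If $n=0$, the germ $\beta_0^{-1}\circ\beta_1$ therefore preserves $\zeta\partial_\zeta$, so it is linear. If $n\geq1$, the vector field $(\dot\beta/\beta_0')\partial_\zeta$ commutes with $\zeta\partial_\zeta$, so $\dot\beta$ is a constant multiple of $\zeta\beta_0'$. In both cases (5.6) fixes the constant. ∎

### 5.3. Proofs of Theorems 1.1–1.3

In each proof we show by induction that all the $\psi_n$ converge, and conclude by Theorem 3.1. At stage $n$ we make the pair $n$-prepared and verify the hypothesis of Lemma 2.3.

*Proof of Theorem 1.1.* (1)⇒(2). Take the normal form itself as both the model and the first germ of the pair. Then $\beta_0^\pm=0$ and $r_{k,m}=0$. Proposition 5.1 and (5.2) give $\beta_1^\pm=0$ at stage $0$, and $\dot\beta^\pm=0$ at every later stage.

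(2)⇒(1) and (3). If $\hat\Psi$ converges, then so does $\exp\hat{\mathbf X}_{\rm nf}=[f]$, and $f$ is $P$ times a unit. Integrating the time form over one step of the orbit gives
$$\hat\mu\,f=1-\int_0^1\frac{f\,dv}{b\,P\circ[vf]}.$$
The right side is holomorphic, because $P\circ[vf]$ is also $P$ times a unit. Hence $\hat\mu$ converges, and so do $\hat{\mathbf X}_{\rm nf}$ and $\hat{\mathbf X}$.

(3)⇒(1). If $\hat f$ converges, then so does the invariant $\alpha(\hat f)$. For the normal form this invariant is given by
$$\frac1{2\pi i\,\alpha}=\frac1{b\sqrt{P_0^2-4h^p}}+\hat\mu.$$
The two first integrals differ by a convergent change of variable, so $\hat\mu$ converges.

Finally, (3) implies that $g^p$ embeds in a flow, so its horn maps are trivial. ∎

*Proof of Theorem 1.2.* We prove that each $\psi_n$ converges on a disc independent of $v$ and is continuous in $v$. The constructions of Lemma 2.2, §2.2 and Lemma 2.3 are continuous in parameters. So at each stage the numbers $r_k(\beta_1)$ and $\dot r_k$ are continuous in $v$.

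By Proposition 5.1 each of them takes at most two values, since the sequences $h_m$ and $r_{k,m}$ depend only on $\phi_0$ and its model. Hence they keep their values at $v=0$, which are $r_k(\beta_0)$ and $0$. By (5.2), we get $\beta_1^\pm=\beta_0^\pm$ at stage $0$ and $\dot\beta^\pm=0$ afterwards. ∎

*Proof of Theorem 1.3.* (1) The hypothesis says that $\psi_0$ converges. Proposition 5.2 gives $\dot\beta^\pm=0$ at every stage $n\ge1$.

(2) Make all five pairs $0$-prepared. By Proposition 5.2, the horn functions of each target germ are $\beta^+(\epsilon_+\zeta)$ and $\beta^-(\epsilon_-\zeta)$, for two signs $\epsilon_\pm$. So two of the targets have the same horn functions.

These two targets form a $0$-prepared pair and satisfy (G). By Lemma 2.3, the formal conjugacy between them converges on the axis. By (1), it converges. ∎

## 6. Surfaces and involutions

*Proof of Theorem 1.4.* (1) Take five flat surfaces formally equivalent to $M$. The equivalences induce formal conjugacies of the Moser–Webster triples, and hence of the associated germs of $\mathcal R$. By Theorem 1.3, the induced conjugacy between two of the five triples converges. The corresponding surfaces are biholomorphic.

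(2) Exchanging the two factors of the complexification identifies the triple of $\overline M$ with $(\tau_2,\tau_1,\rho)$. Since $p$ is odd, we can define
$$\hat\chi=\phi^{(p+1)/2}\circ\exp(-\tfrac12\hat{\mathbf X}).$$
It satisfies $\hat\chi^2=\phi$, and it is reversed by both $\tau_1$ and $\rho$. It follows that $\tau_1\hat\chi$ is a formal involution which commutes with $\rho$ and conjugates $\tau_1$ to $\tau_2$. So $M$ and $\overline M$ are formally equivalent.

By Lemma 2.2, a formal automorphism of $(\phi,\tau_1)$ has the form $\pm[\hat\psi]$. The minus sign is excluded, because $p$ is odd and $b\ne0$. By Lemma 2.1, the automorphism is the identity.

A biholomorphism from $M$ to $\overline M$ would therefore have to induce $\tau_1\hat\chi$. Then $\exp(\frac12\hat{\mathbf X})$ would converge. The horn maps would commute with $t\mapsto t+\frac12$, so $\beta^\pm$ would be even. This contradicts (G).

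(3) Since $|\lambda|=1$, the linear part of $\rho$ preserves each eigenline of $D\phi(0)$. By the real Morse lemma, we can choose coordinates in which $\rho(\xi)=\bar\xi$ and the first integral is $\xi_1\xi_2$. Then $\tau_1(z,0)=(0,K(z))$ for a germ $K$, and $g=K^{-1}\circ\bar K$.

Fix $N'\ge N$. The realization theorem of §1.2 provides a germ $g_*=g+O(z^{N'+1})$ satisfying (G). Define $e=O(z^{N'+1})$ by $\bar e=K\circ g_*-\bar K$, and put
$$g_{v,v'}=(K+ve)^{-1}\circ(\bar K+v'\bar e).$$
All these germs have the same $N'$-jet. So the product $(\beta^+)'(0)\,(\beta^-)'(0)$ is an entire function of $(v,v')$. It is non-zero at $(0,1)$, since $g_{0,1}=g_*$. Hence it does not vanish identically on the totally real plane $v'=\bar v$.

Define $w_v$ by $ze^{-w_v(z)}=(K+ve)\circ K^{-1}(z)$. Conjugate $\tau_1$ by $[w_v(\xi_2)]$, and put $\tau_2=\rho\tau_1\rho$ for the new $\tau_1$. This replaces $K$ by $K+ve$ and preserves the first integral. The resulting triple defines a flat surface $M_v$, whose germ on the axis is $g_{v,\bar v}$. ∎
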